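\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\Opw}{\operatorname{Op}^w}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{lemA}{Lemma A.1}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A square root law for polytopes in the Weyl calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a convex polytope in the phase space $\rr{2n}$ which is a union of $F$ simplices, and let $\Opw(\chi_P)$ be the Weyl quantization of its characteristic function. We prove that the norm of $\Opw(\chi_P)$ on $L^2$ is at most $C_{n,\ep}F^{1/2+\ep}$, whatever the size and shape of $P$. We also prove that no exponent below $1/2-3/(2n-1)$ is possible, so that $1/2$ is the sharp dimension-free exponent. Consequently, every convex polyhedron defines a bounded operator, and for large $n$ the largest norm for polyhedra with $N$ facets grows with an exponent of exact order $n$.
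\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns Weyl operators whose symbols jump across hyperplanes, in any number of degrees of freedom. We look for bounds on $L^2$ which depend only on the combinatorics of the jumps.

For $a\in\mathscr S'(\rr{2n})$, the Weyl operator of $a$ is given by
$$
\Opw(a)f(x)=(2\pi)^{-n}\iint a\bigl((x+y)/2,\xi\bigr)f(y)e^{i\langle x-y,\xi\rangle}\,dyd\xi .
$$
If $\chi_K$ is the characteristic function of a set $K$, then $(\Opw(\chi_K)f,f)$ is the integral over $K$ of the Wigner distribution of $f$. We write $\|\cdot\|$ for the norm in $L^2(\rr n)$ and for the operator norm.

Flandrin \cite{Fl} conjectured that this integral is at most $\|f\|^2$ when $K\subseteq\rr2$ is convex. The inequality holds for discs, and for Euclidean balls in all dimensions by Lieb and Ostrover \cite{LO}. It fails for large squares, as shown by Delourme, Duyckaerts and Lerner \cite{DDL} (see also \cite{WB}). The question then became how large the norm can be. Lerner proved in \cite[Theorem 7.3.2]{Le} that
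\begin{equation}\label{lerner}
\|\Opw(\chi_P)\|\le\sqrt{N/2}
\end{equation}
for convex polygons with $N$ sides, and he conjectured a uniform upper bound. Bennett, Guti\'errez, Nakamura and Oliveira obtained the bound $C_\ep|K|^\ep$ for planar convex sets, and formulated the problem in $\rr{2n}$ \cite[Section 10]{BGNO}. Recently Trapasso \cite{Tr} proved the uniform bound for $n=1$. He also gave a heuristic argument, based on interference of coherent states, that it fails for $n\ge4$, and announced a further study of that case.

These upper bounds for general polygons and convex sets all belong to the case $n=1$. We address the problem of what replaces \eqref{lerner} for $n\ge2$. We know of no published bound for polytopes in this range which is independent of size and shape. The closest results seem to be those on multi-parameter singular Radon transforms in \cite{RS,SS}. Indeed, a simplicial cone corresponds to a product kernel on a nilpotent group of step two, and we expect that a bound for one simplex can be derived from that theory by transference. Summation over a triangulation would then give a bound which is linear in the number of simplices.

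By a convex polytope we mean a compact one with non-empty interior. Let $F(P)$ be the least number of $2n$-dimensional simplices whose union is $P$. Thus $F(P)\le N-2$ for a polygon with $N$ sides. In Section \ref{sec3} we prove that
\begin{equation}\label{main}
\|\Opw(\chi_P)\|\le C_{n,\ep}F(P)^{1/2+\ep}
\end{equation}
for all $n\ge1$, $\ep>0$ and convex polytopes $P\subseteq\rr{2n}$. (See Theorem \ref{thmupper}, which also covers non-convex unions of cells and non-constant symbols.)

In Section \ref{sec4} we show that the square root is the right law. If $\gamma_n$ is the infimum of all $\gamma\ge0$ such that $\|\Opw(\chi_P)\|/F(P)^\gamma$ is bounded for convex polytopes in $\rr{2n}$, then
\begin{equation}\label{gamman}
\frac12-\frac3{2n-1}\le\gamma_n\le\frac12 .
\end{equation}
(See Theorem \ref{thmlower}.) Hence $\gamma_n\to1/2$, although $\gamma_1=0$ by \cite{Tr}. The lower bound is positive for $n\ge4$, in agreement with Trapasso's prediction. We do not determine $\gamma_n$ for a fixed $n\ge2$, and in particular we do not decide whether there is a uniform bound for $n=2$ or $n=3$.

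For the proof of \eqref{main} we decompose $P$ according to a slowly varying metric which violates the uncertainty principle, and we put each ball in symplectic normal form. Buzano and Toft used this kind of localization in \cite[Section 4]{BT} for Schatten--von Neumann norms of order $p\le2$, where the local bounds are summed in $\ell^p$. For the operator norm we need two other estimates. The first is a Bessel inequality for bump functions on ellipsoids of arbitrary symplectic shapes. The second shows that two pieces are almost orthogonal when some affine function has very different sizes on their supports.

In Section \ref{sec5} we deduce bounds in terms of the number of facets, and Schatten--von Neumann estimates for step symbols.

\section{Preliminaries}\label{sec2}

Here we fix the notation for Weyl operators and bump functions, and construct the covering used later. The letters $C$ and $c$ denote positive constants which may depend on $n$, on parameters $\ep$ and $k$, and on the bounds $A_k$ below. They never depend on the ellipsoids or the hyperplanes, or on their number.

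\subsection{Weyl operators and Wigner distributions}

The facts in this subsection can be found in \cite{Fo} and \cite[Sections 18.5--18.6]{Ho}. We write $X=(x,\xi)$, $Z=(z,\zeta)$ and $\sigma(X,Z)=\langle z,\xi\rangle-\langle x,\zeta\rangle$. For $f,g\in\mathscr S(\rr n)$ let
$$
W_{f,g}(x,\xi)=(2\pi)^{-n}\int f(x+y/2)\overline{g(x-y/2)}e^{-i\langle y,\xi\rangle}\,dy .
$$
Then
\begin{equation}\label{moyal}
(\Opw(a)f,g)=\int aW_{f,g}\,dX,\qquad
\|W_{f,g}\|_{L^2}=(2\pi)^{-n/2}\|f\|\|g\| .
\end{equation}
The Schatten--von Neumann classes are denoted by $\mathscr I_p$, and we have $\|\Opw(a)\|_{\mathscr I_2}=(2\pi)^{-n/2}\|a\|_{L^2}$. By \eqref{moyal}, a bound for $\|\Opw(a)\|$ is preserved under bounded almost everywhere convergence of symbols.

For each affine symplectic map $\kappa$ there is a unitary operator $U$, preserving $\mathscr S$, such that $W_{Uf,Ug}=W_{f,g}\circ\kappa$. We may therefore change affine symplectic coordinates freely.

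If $a(x,\xi)=\iint e^{i(\langle x,\eta\rangle+\langle y,\xi\rangle)}\mu(\eta,y)\,d\eta dy$ with $\mu\in L^1$, then
\begin{equation}\label{fourier}
\Opw(a)f(x)=\iint e^{i\langle x+y/2,\eta\rangle}f(x+y)\mu(\eta,y)\,d\eta dy ,
\end{equation}
so $\|\Opw(a)\|\le\|\mu\|_{L^1}$. The latter norm is invariant under all invertible affine changes of variables in $a$. For $s,t\in\rr n$ we also have
\begin{equation}\label{modul}
e^{i\langle s,x\rangle}\Opw(a)e^{i\langle t,x\rangle}
=\Opw\bigl(e^{i\langle s+t,x\rangle}a(x,\xi-(s-t)/2)\bigr).
\end{equation}
Finally, the Cotlar--Stein lemma states that a finite sum satisfies
\begin{equation}\label{cotlar}
\Bigl\|\sum_\alpha T_\alpha\Bigr\|\le\max_\alpha\sum_\beta
\max\bigl(\|T_\alpha^*T_\beta\|,\|T_\alpha T_\beta^*\|\bigr)^{1/2}.
\end{equation}

\subsection{Bump functions}

An \emph{ellipsoid} $E$ is the image of the open unit ball under an invertible affine map $\kappa_E$. We let $tE$ be its dilate about the center, and set $E^*=6nE$. Fix positive numbers $A_0,A_1,\dots$. A \emph{bump on $E$} is a function $\fy\in C_0^\infty(E)$ such that the $k$th differential of $\fy\circ\kappa_E$ has norm at most $A_k$ for every $k$. By \eqref{fourier},
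\begin{equation}\label{bump}
\|\Opw(\fy)\|\le C\qquad\text{for every bump }\fy .
\end{equation}

\subsection{Cells and coverings}\label{cells}

Let $\ell_1,\dots,\ell_N$ be non-constant real affine functions on $\rr{2n}$. The components of $\{\ell_1\cdots\ell_N\ne0\}$ are called \emph{cells}. Let $\Omega$ be a union of bounded cells, and let $F(\Omega)$ be the sum of $F(P)$ over the closures $P$ of these cells. For $X,Y\in\Omega$ and $V\in\rr{2n}$ we set
$$
|V|_X=\max_j\frac{|\ell_j(X+V)-\ell_j(X)|}{|\ell_j(X)|},\qquad
d(X,Y)=\max_j\Bigl|\log\frac{|\ell_j(X)|}{|\ell_j(Y)|}\Bigr| .
$$
Then $|\cdot|_X$ is a norm and $d$ is a pseudometric on $\Omega$. If $X$ and $Y$ lie in the same cell, then
\begin{equation}\label{slow1}
|V|_Y\le e^{d(X,Y)}|V|_X,\qquad |Y-X|_X\le e^{d(X,Y)}-1 .
\end{equation}
In the other direction,
\begin{equation}\label{slow2}
|Y-X|_X\le1/2\quad\Longrightarrow\quad d(X,Y)\le2|Y-X|_X ,
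\end{equation}
and in this case $Y$ lies in the cell of $X$.

The unit ball of $|\cdot|_X$ is the Macbeath region at $X$, and on each cell $d$ is equivalent to the Hilbert metric. The next two lemmas are versions of known facts from Hilbert geometry (cf.\ Vernicos and Walsh \cite{VW}). We prove them because we need constants which are independent of $N$.

\begin{lemma}\label{cover}
Let $\delta=1/(100n^2)$. There are points $X_\nu\in\Omega$, ellipsoids $E_\nu$ centered at $X_\nu$, and bumps $\fy_\nu\ge0$ on $E_\nu$ with bounds depending only on $n$, such that:
\begin{enumerate}
\item $|X_\mu-X_\nu|_{X_\nu}\ge\delta/2$ if $\mu\ne\nu$ and the two points lie in the same cell;
\item $|X-X_\nu|_{X_\nu}\le1/2$ for $X\in E_\nu^*$;
\item each $E_\nu^*$ meets at most $C$ of the sets $E_\mu^*$;
\item $\sum_\nu\fy_\nu=\chi_\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each cell take a maximal set of points with mutual $d$-distances at least $\delta$. Then (1) follows from \eqref{slow2}. By John's theorem, a norm on $\rr{2n}$ is within a factor $\sqrt{2n}$ of a Euclidean norm. Hence we may choose $E_\nu$ such that
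$$
\{|X-X_\nu|_{X_\nu}<4\delta\}\subseteq E_\nu\subseteq\{|X-X_\nu|_{X_\nu}<4\delta\sqrt{2n}\}.
$$
This gives (2). By maximality and \eqref{slow1}, the sets $\frac12E_\nu$ cover $\Omega$.

If $E_\mu^*$ meets $E_\nu^*$, then $X_\mu$ and $X_\nu$ lie in the same cell and $d(X_\mu,X_\nu)\le2$. By \eqref{slow1} and (1), the norms at these points $X_\mu$ are comparable to $|\cdot|_{X_\nu}$, and in that norm the points are $c$-separated and lie in a ball of radius $e^2$. A volume comparison gives (3).

Fix $\psi\in C_0^\infty$ with support in the open unit ball, such that $0\le\psi\le1$ and $\psi=1$ on the ball of radius $1/2$. Let $\psi_\nu=\psi\circ\kappa_{E_\nu}^{-1}$ and $\fy_\nu=\psi_\nu\prod_{\mu<\nu}(1-\psi_\mu)$. Then (4) holds. At most $C$ factors are non-constant on $E_\nu$, and they come from comparable ellipsoids. Thus $\fy_\nu$ is a bump.
\end{proof}

\begin{lemma}\label{count}
For $X\in\Omega$ and $r\ge0$, the points in Lemma \ref{cover} satisfy
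$$
\#\{\nu\,;\,d(X_\nu,X)\le r\}\le CF(\Omega)(1+r)^{2n+1}.
$$
\end{lemma}

\begin{proof}
Let $S$ be a simplex in the closure of a cell, with vertices $v_0,\dots,v_{2n}$ and barycentric coordinates $t_0,\dots,t_{2n}$. Let $U$ be the set of all $X_\nu\in S$ with $d(X_\nu,X)\le r$. It suffices to show that $\#U\le C(1+r)^{2n+1}$.

Set $m_i=\sup_Ut_i$ and $u_i=t_i+e^{-2r}m_i$. Since $\ell_j$ does not change sign on $S$, we have $|\ell_j|=\sum_it_i|\ell_j(v_i)|$ there. Hence, for every $Y\in U$,
$$
m_i|\ell_j(v_i)|\le\sup_U|\ell_j|\le e^{2r}|\ell_j(Y)| ,
$$
and therefore
\begin{equation}\label{bary}
\sum_iu_i(Y)|\ell_j(v_i)|\le(2n+2)|\ell_j(Y)| .
\end{equation}
We may ignore the indices with $m_i=0$. For the others, $\log u_i$ maps $U$ into an interval of length $2r+1$. Suppose that $Y,Y'\in U$ satisfy $|\log u_i(Y)-\log u_i(Y')|\le\eta$ for all these $i$, where $\eta=\delta/(10n+10)$. Then $|t_i(Y')-t_i(Y)|\le2\eta u_i(Y)$, and \eqref{bary} gives $|Y'-Y|_Y<\delta/2$. Thus $Y=Y'$ by Lemma \ref{cover} (1). Dividing each of the intervals into pieces of length at most $\eta$ proves the bound.
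\end{proof}

\section{Upper bounds for symbols with polyhedral singularities}\label{sec3}

\subsection{The main estimate}

We keep the notation of Subsection \ref{cells}.

\begin{thm}\label{thmupper}
Assume that $\ep>0$, that $\Omega$ is a union of bounded cells, and that $a$ vanishes outside $\Omega$, is smooth in $\Omega$ and satisfies
\begin{equation}\label{symb}
|a^{(k)}(X;V,\dots,V)|\le A_k|V|_X^k,\qquad X\in\Omega,\ V\in\rr{2n},\ k\ge0 .
\end{equation}
Then
$$
\|\Opw(a)\|\le CF(\Omega)^{1/2+\ep},
$$
where $C$ depends only on $n$, $\ep$ and the numbers $A_k$.
\end{thm}

The interior of a convex polytope is a cell for the affine functions which define its facets. Hence \eqref{main} is the case $a=\chi_\Omega$. The theorem rests on the following two propositions.

\begin{prop}\label{bessel}
Assume that $\fy_1,\dots,\fy_M$ are bumps on ellipsoids $E_1,\dots,E_M$, and that no point belongs to more than $M_0$ of the sets $E_\nu^*$. Then, for $\ep>0$ and $f,g\in L^2(\rr n)$,
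$$
\sum_{\nu=1}^M|(\Opw(\fy_\nu)f,g)|^2\le C_\ep M_0M^\ep\|f\|^2\|g\|^2 .
$$
\end{prop}

No condition is imposed here on the volumes or the symplectic shapes of the ellipsoids.

\begin{prop}\label{orth}
Assume that $\fy_1$ and $\fy_2$ are bumps on $E_1$ and $E_2$, and that $\ell$ is a non-constant affine function with $0<s_1\le|\ell|\le3s_1$ on $E_1$ and $|\ell|\le s_2$ on $E_2$. Then
$$
\|\Opw(\fy_1)\Opw(\fy_2)\|+\|\Opw(\fy_2)\Opw(\fy_1)\|\le C(s_2/s_1)^{1/4}.
$$
\end{prop}

\subsection{Estimates for bump functions}

Proposition \ref{bessel} comes from an estimate on a single ellipsoid. Cauchy's inequality would give such an estimate with the factor $|E|^{1/2}$. The point is to remove this factor, using that $W_{f,g}$ is the symbol of an operator of rank one.

\begin{lemma}\label{local}
Assume that $\fy$ is a bump on $E$, and that $f,g\in\mathscr S(\rr n)$ satisfy $\|f\|=\|g\|=1$. Then, for all $L\ge1$ and integers $k\ge1$,
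$$
|(\Opw(\fy)f,g)|\le C_k\bigl(L^{3n}\|W_{f,g}\|_{L^2(E^*)}+L^{-k}\bigr).
$$
\end{lemma}

\begin{proof}
\emph{Step 1: separation of variables.} By Williamson's normal form \cite[Lemma 18.6.4]{Ho}, we may choose affine symplectic coordinates such that
$$
E=\Bigl\{\sum_{j=1}^n(x_j^2+\xi_j^2)/r_j^2<1\Bigr\}.
$$
Let $Q_t$ be the box where $|x_j|,|\xi_j|\le tr_j$ for all $j$. Then $E\subseteq Q_1$ and $Q_4\subseteq E^*$. Number the variables so that $r_j\le L$ exactly when $j\le n'$. Set $n''=n-n'$, and write $X=(X',X'')$ and $Q_t=Q_t'\times Q_t''$ accordingly. The cases $n'=0$ and $n''=0$ are included, with $L^2(\rr0)=\mathbf C$.

In the scaled variables $x_j/r_j$, $\xi_j/r_j$, write $\fy$ as a Fourier integral and multiply by a fixed tensor product cutoff which equals $1$ on $Q_1$ and is supported in $Q_2$. This expresses $\fy$ as an integral, with rapidly decreasing weight, of products $\fy'(X')\fy''(X'')$ supported in $Q_2$. The scaled derivatives of the factors grow polynomially with the frequency. For fixed $k$, the constants below are polynomially bounded in terms of finitely many such derivatives. It therefore suffices to treat one product. Then
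$$
\Opw(\fy)=T'\otimes T'',\qquad T'=\Opw(\fy'),\quad T''=\Opw(\fy''),
$$
and $\|T'\|,\|T''\|\le C$.

Let $K$ be the operator on $L^2(\rr{n''})$ with kernel $(T'f(\cdot,x''),g(\cdot,y''))$. Then
\begin{equation}\label{trace}
(\Opw(\fy)f,g)=\Tr(T''K),
\end{equation}
and the Weyl symbol of $K$ is
$$
w(X'')=(2\pi)^{n''}\int\fy'(X')W_{f,g}(X',X'')\,dX' .
$$
With $\omega=\prod_{j\le n'}r_j$, Cauchy's inequality and \eqref{moyal} give
\begin{equation}\label{west}
\|w\|_{L^2(Q_4'')}\le C\omega\|W_{f,g}\|_{L^2(E^*)},\qquad\|w\|_{L^2}\le C\omega .
\end{equation}

\emph{Step 2: the short axes.} We show that $K$ is close to an operator of controlled rank. For $j\le n'$ let $\rho_j=\max(r_j,1/r_j)$ and $H_j=x_j^2+D_j^2$, where $D_j=-i\partial_{x_j}$. Composition from the left with $x_j$ and $D_j$ acts on Weyl symbols as $x_j+\frac i2\partial_{\xi_j}$ and $\xi_j-\frac i2\partial_{x_j}$. Applied to $\fy'$, each of these gives $\rho_j$ times a function of the same kind. Hence
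$$
\|H_j^kT'\|\le C_k\rho_j^{2k}.
$$
Let $\Pi$ be the product over $j\le n'$ of the spectral projections of $H_j$ for $[0,L\rho_j^2]$. Since the eigenvalues of the harmonic oscillator are $1,3,5,\dots$, the rank $m$ of $\Pi$ is at most $\prod_{j\le n'}L\rho_j^2$. Thus
\begin{equation}\label{rank}
m^{1/2}\omega\le\prod_{j\le n'}L^{1/2}\max(r_j^2,1)\le L^{3n},\qquad
\|(1-\Pi)T'\|\le C_kL^{-k}.
\end{equation}

Let $U_f$ be the operator $u\mapsto\int f(x',\cdot)u(x')\,dx'$, and define $U_g$ likewise. Both have Hilbert--Schmidt norm $1$, and $K=U_f\,{}^tT'\,U_g^*$, where ${}^tT'$ is the transpose. Splitting $T'=\Pi T'+(1-\Pi)T'$, we obtain
\begin{equation}\label{split}
\|K\|_{\mathscr I_1}\le C,\qquad K=K_0+K_1,\quad
\operatorname{rank}K_0\le m,\quad\|K_1\|_{\mathscr I_1}\le C_kL^{-k}.
\end{equation}

\emph{Step 3: the long axes.} In this step $x,\xi\in\rr{n''}$, and all the $r_j$ which occur exceed $L$. Write $Q_t''=I_t\times I_t$. Let $\alpha(x)=\prod_{j>n'}\alpha_0(x_j/r_j)$, where $\alpha_0\in C_0^\infty(-3,3)$, $0\le\alpha_0\le1$ and $\alpha_0=1$ near $[-2,2]$. Write $\alpha(x)=\int e^{i\langle s,x\rangle}\tilde\alpha(s)\,ds$, and set $\Psi=\alpha(D)\alpha(x)$.

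By \eqref{modul}, the symbol of $\alpha(x)T''$ is
$$
\int e^{i\langle s,x\rangle}\fy''(x,\xi-s/2)\tilde\alpha(s)\,ds .
$$
Expand $\fy''(x,\xi-s/2)$ by Taylor's formula in $s$, with remainder of order $k$. The constant term contributes $\alpha\fy''=\fy''$. The other polynomial terms contribute multiples of $\partial^\gamma\alpha\,\partial_\xi^\gamma\fy''$, which vanish. By \eqref{fourier}, the remainder gives an operator of norm at most
$$
C_k\sum_{|\gamma|=k}r^{-\gamma}\int|s^\gamma\tilde\alpha(s)|\,ds\le C_kL^{-2k}.
$$
Taking adjoints and conjugating by the Fourier transform gives the same estimate for $T''\alpha(x)$, $\alpha(D)T''$ and $T''\alpha(D)$. Hence
\begin{equation}\label{cut}
\|\Psi^*T''\Psi-T''\|\le C_kL^{-k}.
\end{equation}

Next let $\mathcal A$ and $\mathcal B$ be the maps on symbols which correspond to $T\mapsto\alpha(x)T\alpha(x)$ and $T\mapsto\alpha(D)T\alpha(D)$. They are contractions on $L^2(\rr{2n''})$, and $\Psi K\Psi^*$ has symbol $\mathcal B\mathcal Aw$. The kernel of a Weyl operator at $(x,y)$ involves the symbol only over the midpoint $(x+y)/2$. Since $I_3$ is convex, it follows that $\mathcal A=\mathcal A\chi_{I_3}(x)$, and similarly $\mathcal B=\mathcal B\chi_{I_3}(\xi)$. Therefore
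$$
\mathcal B\mathcal Aw=\mathcal B\mathcal A(\chi_{I_3\times I_4}w)
+\mathcal B\,\chi_{I_3}(\xi)\,\mathcal A\,\bigl(1-\chi_{I_4}(\xi)\bigr)\chi_{I_3}(x)w .
$$
By \eqref{modul}, $\mathcal A$ is the integral against $\tilde\alpha(s)\tilde\alpha(t)\,dsdt$ of unitary maps which translate $\xi$ by $(s-t)/2$. Pairs with $s,t\in I_1$ do not contribute to the last term. Moreover,
$$
\int_{s\notin I_1}|\tilde\alpha(s)|\,ds\le C\sum_{j>n'}\int_{|u|>r_j^2}|\widehat{\alpha_0}(u)|\,du\le C_kL^{-k}.
$$
Together with \eqref{west}, this gives
\begin{equation}\label{hs}
\|\Psi K\Psi^*\|_{\mathscr I_2}\le C_k\,\omega\bigl(\|W_{f,g}\|_{L^2(E^*)}+L^{-k}\bigr).
\end{equation}

\emph{Step 4: conclusion.} By \eqref{trace}, \eqref{split} and \eqref{cut},
$$
|(\Opw(\fy)f,g)|\le|\Tr(T''\Psi K\Psi^*)|+C_kL^{-k}
\le C\|\Psi K\Psi^*\|_{\mathscr I_1}+C_kL^{-k}.
$$
The sum of the first $m$ singular values of $\Psi K\Psi^*$ is at most $m^{1/2}\|\Psi K\Psi^*\|_{\mathscr I_2}$. The sum of the others is at most $\|K_1\|_{\mathscr I_1}$. Thus \eqref{rank} and \eqref{hs} give the bound $C_kL^{3n}(\|W_{f,g}\|_{L^2(E^*)}+L^{-k})$. It remains to replace $k$ by $k+3n$.
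\end{proof}

\begin{proof}[Proof of Proposition \ref{bessel}]
By density we may take $f,g\in\mathscr S$ of norm $1$. Squaring and summing the estimates in Lemma \ref{local}, and using \eqref{moyal}, we bound the sum by $C_k(M_0L^{6n}+ML^{-2k})$. Now take $L=M^{\ep/(6n)}$ and $k\ge3n/\ep$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orth}]
By \eqref{bump} we may assume that $s_1\ge16s_2$. By taking adjoints it suffices to treat the first product. We choose affine symplectic coordinates with $\ell=x_1$.

Let $\fy$ be a bump on an ellipsoid $E$, and let $\mu$ be as in \eqref{fourier} for $a=\fy$. The measure $|\mu|\,d\eta dy$ is dominated by the image of $C(1+|Z|^2)^{-n-1/2}dZ$ under an invertible linear map. By rotation invariance, its marginal density $\theta$ with respect to $y_1$ satisfies
$$
\theta(t)\le\frac{C\tau}{\tau^2+t^2}\le\frac C{|t|}
$$
for some $\tau>0$. The integral over $\eta$ in \eqref{fourier} vanishes unless $x_1+y_1/2\in\ell(E)$. If $[f](u)$ denotes the $L^2$ norm of $f$ on the hyperplane $x_1=u$, then Minkowski's inequality gives
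\begin{equation}\label{kernel}
[\Opw(\fy)f](u)\le C\int\frac{\chi_{\ell(E)}((u+v)/2)}{|u-v|}[f](v)\,dv .
\end{equation}

Set $\rho=(s_1s_2)^{1/2}$, so that $4s_2\le\rho\le s_1/4$, and let $\Pi$ be multiplication by the characteristic function of $\{|x_1|\le\rho\}$.

For $\Opw(\fy_1)\Pi$, only points with $|v|\le\rho$ and $2s_1\le|u+v|\le6s_1$ occur in \eqref{kernel}. There $|u-v|\ge s_1$. The $L^2$ norm of the kernel thus gives $\|\Opw(\fy_1)\Pi\|\le C(\rho/s_1)^{1/2}$.

For $(1-\Pi)\Opw(\fy_2)$, only points with $|u|>\rho$ and $|u+v|\le2s_2$ occur. There $|u-v|\ge\rho$, and Schur's test gives $\|(1-\Pi)\Opw(\fy_2)\|\le Cs_2/\rho$.

We conclude by inserting $\Pi+(1-\Pi)$ between the two factors and using \eqref{bump}.
\end{proof}

\subsection{Summation of the local estimates}

\begin{proof}[Proof of Theorem \ref{thmupper}]
Set $F=F(\Omega)+2$, and let $X_\nu$, $E_\nu$ and $\fy_\nu$ be as in Lemma \ref{cover}. By \eqref{slow1} and \eqref{symb}, the functions $a\fy_\nu$ are bumps on $E_\nu$ with uniform bounds. Let $T_\nu=\Opw(a\fy_\nu)$.

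On $E_\nu$ we have $1/2\le\ell_j/\ell_j(X_\nu)\le3/2$ for all $j$. Apply Proposition \ref{orth} with a function $\ell_j$ for which the maximum in $d(X_\nu,X_\mu)$ is attained. Since complex conjugates of bumps are bumps, we get
\begin{equation}\label{decay}
\|T_\nu^*T_\mu\|+\|T_\nu T_\mu^*\|\le Ce^{-d(X_\nu,X_\mu)/4}.
\end{equation}

Fix $f,g\in\mathscr S$ of norm $1$, and write $b_\nu=|(T_\nu f,g)|=\omega_\nu(T_\nu f,g)$ with $|\omega_\nu|=1$. By dominated convergence, $(\Opw(a)f,g)=\sum(T_\nu f,g)$. It is therefore enough to estimate $\sum_{\nu\in J}b_\nu$, where $J$ is a finite set of indices with $b_\nu>0$.

Let $r=32\log F$. By Lemma \ref{count} and Lemma A.1 in the appendix, there are disjoint sets $J_\alpha\subseteq J$ with at most
$$
M=CF(\log F)^{4n+2}
$$
elements each, such that points from different sets have distance greater than $r$, and
\begin{equation}\label{half}
\sum_{\nu\in J}b_\nu\le2\sum_\alpha\sum_{\nu\in J_\alpha}b_\nu\le2\Bigl\|\sum_\alpha S_\alpha\Bigr\|,
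\qquad S_\alpha=\sum_{\nu\in J_\alpha}\omega_\nu T_\nu .
\end{equation}

Cauchy's inequality, Proposition \ref{bessel} and Lemma \ref{cover} (3) give $\|S_\alpha\|\le CM^{(1+\ep)/2}$. By \eqref{decay} and Lemma \ref{count},
\begin{align*}
\sum_{\beta\ne\alpha}\max\bigl(\|S_\alpha^*S_\beta\|,\|S_\alpha S_\beta^*\|\bigr)^{1/2}
&\le C\sum_{\nu\in J_\alpha}\ \sum_{d(X_\mu,X_\nu)>r}e^{-d(X_\mu,X_\nu)/8}\\
&\le CMFe^{-r/16}=CM/F .
\end{align*}
Hence \eqref{cotlar} bounds the right-hand side of \eqref{half} by $C(M^{(1+\ep)/2}+M/F)\le CF^{1/2+\ep}$.
\end{proof}

\section{Lower bounds for convex polytopes}\label{sec4}

The next result gives the first inequality in \eqref{gamman}, which is trivial for $n\le3$. Throughout this section $f(x)=\pi^{-n/4}e^{-|x|^2/2}$.

\begin{thm}\label{thmlower}
Assume that $n\ge4$. For every sufficiently large $M$ there is a convex polytope $P\subseteq\rr{2n}$ with at most $M$ facets and with $F(P)\le M$, such that
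$$
\|\Opw(\chi_P)f\|\ge cM^{1/2-3/(2n-1)}.
$$
\end{thm}

We shall cut small pyramids from a polytope circumscribed about a paraboloid. Their contributions are computed by the following lemma, where $|V|_\infty=\max_i|V_i|$.

\begin{lemma}\label{pyramid}
Assume that $m\ge2$, $1/2\le\lambda\le1$ and $b(V)=4\lambda(\lambda-|V|_\infty)$. Let $\Phi(V,u)$ belong to a bounded subset of $C^\infty(\rr m\times\mathbf R)$. Assume that $\Phi(V,0)=0$, and that $\partial_u\Phi(V,0)$ is even and at least $c_0>0$ for $|V|_\infty\le1$. Then
$$
\Bigl|\int_{|V|_\infty<\lambda}\Phi(V,b(V))e^{iqV_1}\,dV\Bigr|\ge cq^{-2}
$$
when $q\ge C$ and $\lambda q\in\pi\mathbf Z$. Here $c$ and $C$ depend only on $m$, $c_0$ and the bounded set.
\end{lemma}

\begin{proof}
Write $V=(v,V')$, and let $\psi(v)$ be the integral of $\Phi(V,b(V))$ over $|V'|_\infty<\lambda$. Splitting this integral at $|V'|_\infty=|v|$ and using polar coordinates for $|\cdot|_\infty$, we see that $\psi$ is smooth on $[-\lambda,0]$ and on $[0,\lambda]$, with uniform bounds. Furthermore $\psi(\pm\lambda)=0$, and
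$$
\psi'(v)=\int_{|V'|_\infty<\lambda}(\partial_{V_1}\Phi)(V,b(V))\,dV'
-4\lambda\sgn v\int_{|V'|_\infty<|v|}(\partial_u\Phi)(V,b(V))\,dV' .
$$
Thus $\psi$ and $\psi'$ are continuous at $0$. By the assumptions at $u=0$, we have $\psi'(\pm\lambda)=\mp\kappa$ for some $\kappa\ge c$. Three integrations by parts give
$$
\int_{-\lambda}^\lambda\psi(v)e^{iqv}\,dv=-2\kappa q^{-2}\cos(\lambda q)+O(q^{-3}),
$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlower}]
Let $m=2n-1$, and write $X=(Y,t)$ with $t=\xi_n$ and $Y=(x_1,\dots,x_n,\xi_1,\dots,\xi_{n-1})\in\rr m$. For large $R$ let
$$
U=[R,2R]\times[-R/2,R/2]^{m-1},
$$
and let $\Gamma$ be the set of points of the lattice $10m\mathbf Z^m$ which lie in $U$ at distance at least $10m$ from its boundary. Then $cR^m\le\#\Gamma\le CR^m$. For $y\in\rr m$ set
$$
\tau_y(Y)=\bigl(|Y|^2-|Y-y|^2\bigr)/R,\qquad Z_y=(y,|y|^2/R).
$$
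The graph of the affine function $\tau_y$ is tangent at $Z_y$ to the paraboloid $t=|Y|^2/R$.

For $y\in\Gamma$ define $p_y\in\rr m$ by
$$
\langle p_y,V\rangle=2\sigma\bigl((V,2\langle y,V\rangle/R),Z_y\bigr).
$$
Its $n$th coordinate is $2(2y_n^2-|y|^2)/R$, and it follows that $R\le|p_y|\le CR$. Choose an orthonormal basis $e_1^y,\dots,e_m^y$ with $e_1^y=p_y/|p_y|$, and a number $\lambda_y\in[1/2,1]$ with $\lambda_y|p_y|\in\pi\mathbf Z$. Let $\Lambda$ be the set of all points $y\pm2\lambda_ye_i^y$, where $y\in\Gamma$ and $1\le i\le m$. For $I\subseteq\Gamma$ we define the convex polytope
$$
P_I=\Bigl\{(Y,t)\,;\,Y\in U,\ \max_{y\in\Lambda\cup I}\tau_y(Y)\le t\le5mR\Bigr\}.
$$

The maximum is attained at a point of $\Lambda\cup I$ nearest to $Y$. Every point of $U$ is within distance $C$ of $\Lambda$, and every unit ball contains at most $C$ points of $\Lambda\cup I$. Hence the Voronoi cells of $\Lambda\cup I$ cut $U$ into at most $CR^m$ polytopes with at most $C$ facets each. The parts of $P_I$ above them also have at most $C$ facets. Consequently both $F(P_I)$ and the number of facets of $P_I$ are at most $CR^m$.

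Fix $y\in\Gamma$, and take the coordinates of $V$ with respect to the basis $e_i^y$. Then
$$
\tau_y(y+V)-\max_{i,\pm}\tau_{y\pm2\lambda_ye_i^y}(y+V)=b_y(V)/R,\qquad
b_y(V)=4\lambda_y(\lambda_y-|V|_\infty).
$$
This is positive exactly on the cube $|V|_\infty<\lambda_y$. By the spacing of $\Gamma$, the cubes around the different points $y$ are disjoint and lie in $U$. For the same reason, the points of $\Lambda$ nearest to a point of the cube around $y$ are among the $y\pm2\lambda_ye_i^y$. It follows that
\begin{equation}\label{cutoff}
\chi_{P_I}=\chi_{P_\emptyset}-\sum_{y\in I}\chi_{D_y},
\end{equation}
where $D_y$ is the pyramid
$$
D_y=\bigl\{Z_y+\bigl(V,(2\langle y,V\rangle-u)/R\bigr)\,;\,0<u\le b_y(V)\bigr\}.
$$

For $Z=(z,\zeta)$, the unit vector $g_Z(x)=e^{2i\langle\zeta,x-z\rangle}f(x-2z)$ satisfies
$$
W_{f,g_Z}(X)=\pi^{-n}e^{-|X-Z|^2}e^{2i\sigma(X-Z,Z)} .
$$
Taking $Z=Z_y$, we obtain
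$$
(\Opw(\chi_{D_y})f,g_{Z_y})=\pi^{-n}R^{-1}\int_{|V|_\infty<\lambda_y}\Phi_y(V,b_y(V))e^{i|p_y|V_1}\,dV,
$$
where
$$
\Phi_y(V,u)=\int_0^u\exp\bigl(-|V|^2-(2\langle y,V\rangle-s)^2/R^2-2isy_n/R\bigr)\,ds .
$$
Since $|y|\le CR$, these functions satisfy the assumptions of Lemma \ref{pyramid} uniformly in $y$ and $R$. Hence $\|\Opw(\chi_{D_y})f\|\ge cR^{-3}$.

By \eqref{cutoff}, $\chi_{P_{\Gamma\setminus I}}-\chi_{P_I}=\sum_{y\in\Gamma}\pm\chi_{D_y}$, with the plus sign when $y\in I$. The average of $\|\Opw(\chi_{P_{\Gamma\setminus I}}-\chi_{P_I})f\|^2$ over all $I\subseteq\Gamma$ is therefore
$$
\sum_{y\in\Gamma}\|\Opw(\chi_{D_y})f\|^2\ge cR^{m-6}.
$$
Thus $\|\Opw(\chi_{P_I})f\|\ge cR^{m/2-3}$ for some $I$. The theorem follows on taking $R$ to be a small constant times $M^{1/m}$.
\end{proof}

\begin{rem}
Flandrin's problem was originally stated for the top $\lambda_+$ of the spectrum of $T=\Opw(\chi_P)$. The dimension-free exponent $1/2$ is sharp for $\lambda_+$ as well. Indeed, $(Tf,f)\ge0$ and $0\le\lambda_+-T\le2\|T\|$, so
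$$
\|Tf\|\le\lambda_++(2\|T\|\lambda_+)^{1/2}\le3(\|T\|\lambda_+)^{1/2}.
$$
For the polytopes in Theorem \ref{thmlower}, \eqref{main} then gives $\lambda_+\ge c_\ep M^{1/2-6/(2n-1)-\ep}$.
\end{rem}

\section{Consequences for polyhedra and step symbols}\label{sec5}

We now express the estimates in terms of the number of hyperplanes, and allow unbounded sets. Let $B_n(N)$ be the supremum of $\|\Opw(\chi_P)\|$ over all intersections $P$ of at most $N$ half-spaces in $\rr{2n}$.

\begin{prop}\label{facets}
Assume that $\ep>0$ and $N\ge1$. Then:
\begin{enumerate}
\item $B_n(N)\le CN^{n/2+\ep}$ for every $n\ge1$;
\item $B_n(N)\ge cN^{1/2-3/(2n-1)}$ when $n\ge4$;
\item $B_n(N)\ge cN^{7k/26}$ when $k\ge1$ is an integer and $n\ge7k$.
\end{enumerate}
In particular, a bound $C\sqrt N$ in terms of facets is false for $n\ge14$.
\end{prop}

\begin{proof}
For (1), we may intersect $P$ with a large cube and translate the hyperplanes slightly, since the bound passes to bounded almost everywhere limits. Thus we may assume that $P$ is a simple polytope with at most $N+4n$ facets. By McMullen's upper bound theorem \cite{Mc}, such a polytope in $\rr{2n}$ has at most $CN^n$ vertices. Its barycentric subdivision has $(2n)!$ simplices for each vertex. Hence $F(P)\le CN^n$, and \eqref{main} applies.

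Since $B_n(N)\ge1$, it suffices to prove (2) and (3) for large $N$. Then (2) is contained in Theorem \ref{thmlower}. For (3), take the product of $\rr{2(n-7k)}$ and $k$ copies of the polytope in $\rr{14}$ given by that theorem with $M=N/k$. The numbers of facets add. The norms multiply, because the operator is a tensor product, and $1/2-3/13=7/26$.
\end{proof}

Finally we consider \emph{step symbols}, that is, functions which are constant on each cell determined by $\ell_1,\dots,\ell_N$. For part (3) below we test against $a|a|^{p-2}$, as in the proof of \cite[Proposition 3.3]{BT}.

\begin{prop}\label{step}
Assume that $\ep>0$ and that $a$ is a step symbol for $N\ge1$ hyperplanes. In (2) and (3) assume also that $a$ vanishes on the unbounded cells. Then:
\begin{enumerate}
\item $\|\Opw(a)\|\le CN^{n+\ep}\|a\|_{L^\infty}$;
\item $\|\Opw(a)\|_{\mathscr I_p}\le CN^{n(1-2/p)+\ep}\|a\|_{L^p}$ when $2\le p\le\infty$;
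\item $\|a\|_{L^p}\le CN^{n(2/p-1)+\ep}\|\Opw(a)\|_{\mathscr I_p}$ when $1\le p\le2$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $a=\Theta(\sgn\ell_1,\dots,\sgn\ell_N)$ with $|\Theta|\le\|a\|_{L^\infty}$. As in the previous proof, we restrict to a large cube and translate the $N+4n$ hyperplanes slightly, so that no point lies on more than $2n$ of them. The bounded cells are then simple. There are at most $(N+4n)^{2n}$ vertices, and each belongs to the closures of $2^{2n}$ cells. Thus $F(\Omega)\le CN^{2n}$ for the union $\Omega$ of the bounded cells, and (1) follows from Theorem \ref{thmupper}.

The step symbols which vanish on the unbounded cells form the $L^p$ space of a finite measure space. Hence (2) follows by complex interpolation between (1) and the Hilbert--Schmidt identity.

For (3), let $b=a|a|^{p-2}$, with $b=0$ where $a=0$, and let $p'$ be the conjugate exponent. Then $b$ is a step symbol, and
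$$
\|a\|_{L^p}^p=(2\pi)^n\Tr\bigl(\Opw(a)\Opw(b)^*\bigr)
\le(2\pi)^n\|\Opw(a)\|_{\mathscr I_p}\|\Opw(b)\|_{\mathscr I_{p'}} .
$$
Since $\|b\|_{L^{p'}}=\|a\|_{L^p}^{p-1}$ for $a\ne0$, it remains to apply (2) to $b$.
\end{proof}

\section*{Appendix A.}

The selection of the sets $J_\alpha$ in Section \ref{sec3} uses the following weighted form of the ball growing argument of Awerbuch \cite{Aw}.

\begin{lemA}
Assume that $F\ge3$, and that $J$ is a finite pseudometric space in which every closed ball of radius $s\ge0$ has at most $C_0F(1+s)^{2n+1}$ elements. Let $b_\nu>0$ for $\nu\in J$, and let $r=32\log F$. Then there are disjoint sets $J_\alpha\subseteq J$ such that:
\begin{enumerate}
\item $\#J_\alpha\le CF(\log F)^{4n+2}$, where $C$ depends only on $n$ and $C_0$;
\item points from different sets $J_\alpha$ have distance greater than $r$;
\item $\sum_{\nu\in J}b_\nu\le2\sum_\alpha\sum_{\nu\in J_\alpha}b_\nu$.
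\end{enumerate}
\end{lemA}

\begin{proof}
Choose $\nu\in J$ with $b_\nu$ maximal. Let $U_k$ be the closed ball of radius $kr$ about $\nu$, and let $m_k$ be the sum of $b_\mu$ over $U_k$. Since $J$ is finite, there is a least $k\ge0$ with $m_{k+1}\le2m_k$. For this $k$,
$$
2^kb_\nu\le m_k\le b_\nu\,\#U_k\le b_\nu C_0F(1+k)^{2n+1}r^{2n+1}.
$$
Hence $k\le C\log F$, and $U_k$ satisfies the bound in (1).

Set $J_1=U_k$, remove $U_{k+1}$ from $J$, and repeat the construction with the remaining points, which still satisfy the hypothesis. The remaining points have distance greater than $r$ from $J_1$, which gives (2). At each step the selected set carries at least half of the removed weight, which gives (3).
\end{proof}

\end{document}
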